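\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{construction}[subsection]{Construction}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\FM}{\mathrm{FM}}
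\newcommand{\Ger}{\mathrm{Ger}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\PaB}{\mathrm{PaB}}
\newcommand{\PaC}{\mathrm{PaC}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\DeclareMathOperator{\ad}{ad}

\title[Nonvanishing theorems for rational $\bE_2$-rings]{Nonvanishing of algebraic $K$-theory and periodic cyclic homology for rational $\bE_2$-rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a nonzero $\bE_2$-algebra over a field of characteristic zero has nonzero Hochschild homology and nonzero periodic cyclic homology. No finiteness, connectivity or framing hypothesis is needed. It follows that the algebraic $K$-theory of a rationally nonzero $\bE_2$-ring is rationally nonzero, which is the weak form of the redshift lower bound at height zero, and that the topological $K$-theory of a nonzero complex $\bE_2$-algebra is nonzero. The proof combines a sublinear estimate for a weight grading with a reduction to positive characteristic. As an application, we show that a finite cell module with nonzero Euler characteristic over a rational $\bE_2$-ring generates all perfect modules.
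\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The redshift theorem states that algebraic $K$-theory raises the chromatic height of an $\bE_\infty$-ring of height $n\geq 0$ by exactly one. The upper bound, due to Clausen--Mathew--Naumann--Noel~\cite{CMNN24} and Land--Mathew--Meier--Tamme~\cite{LMMT24}, holds for stable $\infty$-categories. The lower bound, due to Yuan~\cite{Yua21} and Burklund--Schlank--Yuan~\cite{BSY22}, uses commutativity to produce a map to a Lubin--Tate theory. It is also known for particular noncommutative rings, such as the $\bE_3$-forms of $\mathrm{BP}\langle n\rangle$ of Hahn--Wilson~\cite{HW22}. Ramzi~\cite{Ram26} showed that it fails for rigid symmetric monoidal stable $\infty$-categories, and pointed to $\bE_m$-rings with $m\geq 2$ as a case where the question remains. In the rigid symmetric monoidal setting, the dimension map from $K$-theory to the endomorphisms of the unit still gives what he calls a weak form of the lower bound: $K$-theory does not decrease height.

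For $\bE_2$-rings, even the question whether $K$-theory can vanish has no formal answer. It can vanish for $\bE_1$-rings, for instance for the endomorphisms of an infinite dimensional vector space. Perfect modules over an $\bE_2$-ring do form a rigid monoidal category, but without an identification of left and right duals there is no dimension map. In this paper we answer the question in characteristic zero, and thereby establish the weak lower bound at height zero for all $\bE_2$-rings. We also show that the unit survives to periodic cyclic homology.

\subsection{Periodic cyclic homology and $K$-theory}
Let $t$ be the periodicity class, of homological degree $-2$. Our main result is the following.

\begin{theorem}\label{thm:HP}
Let $k$ be a field of characteristic zero and let $R$ be a nonzero $\bE_2$ $k$-algebra. Then the unit $k\to R$ induces injective maps
\[
k\to \HH_0(R/k),\qquad k[t]\to \HC^-_*(R/k),\qquad k[t^{\pm1}]\to \HP_*(R/k).
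\]
\end{theorem}

Trace maps turn this into statements about algebraic $K$-theory and about Blanc's topological $K$-theory~\cite{Bla16}.

\begin{theorem}\phantomsection\label{thm:K}
\begin{enumerate}[(i)]
\item If $R$ is an $\bE_2$-ring with $R\otimes\bQ\neq0$, then $[R]$ has infinite order in $K_0(R)$. In particular, $K(R)\otimes\bQ\neq 0$.
\item If $R$ is a nonzero $\bE_2$ $\bC$-algebra, then $\pi_*KU\to K^{\mathrm{top}}_*(R)$ is injective.
\end{enumerate}
\end{theorem}

For $\bE_\infty$-algebras, Theorem~\ref{thm:HP} follows from the existence of a map to an even periodic field, see~\cite{Mat17} for the noetherian case and~\cite{BSY22} in general. For $\bE_3$-algebras, Theorem~\ref{thm:K}(i) follows from the dimension map of a braided category. For a \emph{framed} $\bE_2$-algebra $R$, an argument of Horev recorded in~\cite[\S2.3]{DHLSW23} gives a circle equivariant retraction $\HH(R/k)\to R$. This proves the Hochschild part of Theorem~\ref{thm:HP} in the framed case. It does not prove the periodic part, because the circle acts nontrivially on $R$ and the unit may die in the Tate construction.

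A general $\bE_2$-algebra is a module over its factorization homology on the annulus with the framing inherited from the plane. Hochschild homology uses the product framing of the cylinder instead, and the two differ by a twist by the double dual. Rigidity alone cannot overcome this. A phantom category in the sense of Gorchinskiy--Orlov~\cite{GO13} has a nonzero rigid monoidal category of endofunctors, whose Hochschild homology vanishes by the K\"unneth formula. So it matters that $\Perf(R)$ is generated by its unit.

Our results stop short of the full redshift statement for $\bE_2$-rings. The method is rational, and we do not prove that $L_{K(1)}K(R)\neq0$ in the situation of Theorem~\ref{thm:K}, nor do we treat positive heights.

\subsection{Euler characteristics}
We say that an $R$-module $X$ has \emph{cells in dimensions $d_1,\dots,d_r$} if there are maps $0=X_0\to\dots\to X_r=X$ whose successive cofibers are $\Sigma^{d_1}R,\dots,\Sigma^{d_r}R$. By Theorem~\ref{thm:K}(i), the integer $\chi=\sum(-1)^{d_i}$ depends only on $X$ when $R$ is a nonzero rational $\bE_2$-ring. More is true.

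\begin{theorem}\label{thm:generation}
Let $R$ be a rational $\bE_2$-ring and let $X$ be a perfect $R$-module whose class in $K_0(R)\otimes\bQ$ is $\lambda[R]$ with $\lambda\in\bQ^\times$, for example a finite cell module with $\chi\neq0$. Then $X$ generates $\Perf(R)$ as a thick subcategory.
\end{theorem}

We also deduce that $\THH$ detects nilpotence in the homotopy of rational $\bE_2$-rings (Corollary~\ref{cor:nilpotence}), and we obtain a uniform statement about acyclic cell modules over arbitrary $\bE_2$-rings (Corollary~\ref{cor:uniform}).

\subsection{Outline of the proof}
Following Tamarkin~\cite{Tam03} and Tamarkin--Tsygan~\cite{TT05}, we replace $R$ by a differential graded Gerstenhaber algebra $P$, and $\HH(R/k)$ by an enveloping algebra $U$ of $P$ with differentials $Q$ and $B$. If the theorem fails, then an element $1-tz$ is a boundary for $Q+tB$. We may then assume that $P$ is finitely generated and give its generators weight one. Every $1-t^nz^n$ is a boundary too, and the weight of $z^n$ grows at most linearly in $n$.

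We next compare $U$ with a simpler algebra $U'$, in which the odd variables have been discarded from the differential of $P$. The two become isomorphic as complexes after inverting $t$. The isomorphism is an exponential of a Cartan homotopy, a device familiar from work of Goodwillie~\cite{Goo85} and from Poisson geometry~\cite{DSV15}. The main observation is that its pole order in weight $w$ is $o(w)$, because odd variables square to zero and only finitely many occur in each weight. Such poles cannot cancel $t^n$, so a relation of the same shape holds in $U'$. Playing a sublinear bound against a linear one is reminiscent of the use of vanishing lines in~\cite{DHS88}.

Finally, the relation in $U'$ yields an identity between differential operators, which involves a polynomial with a critical point. We refute it modulo a prime, where the vanishing of a $p$-curvature provides a horizontal section (compare~\cite[\S5]{Kat70}).

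\subsection{Organization}
Section~\ref{sec:enveloping} constructs $U$ and reduces Theorem~\ref{thm:HP} to an algebraic statement. Section~\ref{sec:odd} contains the comparison with $U'$, and Section~\ref{sec:even} completes the proof. Theorems~\ref{thm:K} and~\ref{thm:generation} are proved in Section~\ref{sec:applications}. The appendix identifies $U$ with Hochschild homology.

\subsection*{Notation and conventions}
Throughout, $k$ is a field of characteristic zero. Complexes are homologically graded and unbounded. Commutators, derivations and symmetric algebras are understood in the graded sense, and the subscripts $\ev$ and $\odd$ refer to the parity of the homological degree. For a mixed complex $(M,Q,B)$, with $|Q|=-1$ and $|B|=1$, we have $\HC^-_*(M)=H_*(M[[t]],Q+tB)$ and $\HP_*(M)=\HC^-_*(M)[t^{-1}]$. We write $K(R)$ for the $K$-theory of the $\infty$-category $\Perf(R)$ of perfect $R$-modules.

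\section{Enveloping algebras of Gerstenhaber algebras}\label{sec:enveloping}
In this section we set up an explicit model for the Hochschild homology of an $\bE_2$-algebra and restate Theorem~\ref{thm:HP} in terms of it.

Let $\Ger=H_*(\bE_2;k)$ be the unital Gerstenhaber operad. We normalize its bracket, which has degree one, so that $\{p,-\}$ is a derivation and $\{p,q\}=(-1)^{|p||q|}\{q,p\}$. The differential $Q$ of a dg Gerstenhaber algebra then satisfies
\[
Q\{p,q\}=-\{Qp,q\}-(-1)^{|p|}\{p,Qq\}.
\]

\begin{definition}
A \emph{cell algebra} is a dg Gerstenhaber algebra $P$ whose underlying graded Gerstenhaber algebra is free on a well-ordered set of homogeneous generators, such that the differential of each generator only involves earlier ones. It is \emph{finite} if there are finitely many generators.
\end{definition}

Every cell algebra is a filtered union of finite cell subalgebras.

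\begin{construction}\label{cons:U}
Let $P$ be a cell algebra and let $\fa\subset P$ be spanned by the generators and their iterated brackets, so that $P=\Sym(\fa)$. Let $\fg=\{Ba\mid a\in\fa\}$ be a copy of $\fa$ shifted up by one. We make $\fh=\fa\oplus\fg$ a graded Lie algebra by setting
\[
[a,b]=0,\qquad [Ba,b]=\{a,b\},\qquad [Ba,Bb]=(-1)^{|a|+1}B\{a,b\}
\]
for $a,b\in\fa$. Thus $\fg$ is a free graded Lie algebra and $\fa$ is its shifted adjoint representation. Let $U=U(P)$ be the universal enveloping algebra of $\fh$. It contains $P$ as a subalgebra, and $[Ba,p]=\{a,p\}$ for $p\in P$. The rules $a\mapsto Ba$ and $Ba\mapsto0$ define a derivation $B$ of $\fh$, and hence of $U$, with $B^2=0$.
\end{construction}

\begin{lemma}\label{lem:J}
There is a unique derivation $J$ of $U$ of degree $-2$ with $Ja=0$ and $J(Ba)=Qa$ for $a\in\fa$. It is locally nilpotent. The derivation $Q:=[J,B]$ extends the differential of $P$ and satisfies $[Q,B]=0$, $Q^2=0$ and $[J,Q]=0$. Consequently,
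\begin{equation}\label{eq:conjugation}
D:=Q+tB=e^{J/t}\,(tB)\,e^{-J/t}\qquad\text{on }U[t^{\pm1}].
\end{equation}
\end{lemma}

\begin{proof}
We must check the Leibniz rule for $J$ on brackets in $\fh$. If one entry lies in $\fa$, then both sides vanish, since $P$ is commutative. In the remaining case,
\[
J[Ba,Bb]=(-1)^{|a|+1}Q\{a,b\}=(-1)^{|a|}\{Qa,b\}+\{a,Qb\}=[Qa,Bb]+[Ba,Qb].
\]
So $J$ exists. It lowers the number of factors from $\fg$, hence is locally nilpotent. The derivation $[J,B]$ agrees with $Q$ on $\fa$, hence on $P$. In particular $JBp=Qp$ for $p\in P$.

We have $[Q,B]=0$ because $B^2=0$. The derivation $Q^2$ commutes with $B$ and vanishes on $\fa$, so it is zero. The derivation $[J,Q]$ vanishes on $\fa$ since $J(P)=0$, and it sends $Ba$ to $-JBQa-Q^2a=-2Q^2a=0$. Formula~\eqref{eq:conjugation} follows from $[J,B]=Q$ and $[J,Q]=0$.
\end{proof}

The next proposition is a version, with unit and circle action, of results of Tamarkin--Tsygan~\cite{TT05} and Dolgushev--Tamarkin--Tsygan~\cite{DTT08}. We give a proof in Appendix~\ref{app:comparison}.

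\begin{proposition}\label{prop:model}
For every $\bE_2$ $k$-algebra $R$ there is a cell algebra $P$ with $H_*(P)\cong\pi_*(R)$ and an equivalence $\HH(R/k)\simeq(U(P),Q,B)$ of mixed complexes under $k$.
\end{proposition}

\begin{remark}
The graded algebra $U$ acts on $P$, with $Ba$ acting as $\{a,-\}$. However, $B(ab)$ sends $1\in P$ to $\{a,b\}$. So the action is in general incompatible with the differentials once $Q$ has nonlinear terms. This is how the difference between the two framings of the annulus appears in the model.
\end{remark}

The following statement will be proved at the end of Section~\ref{sec:even}.

\begin{theorem}\label{thm:algebraic}
Let $P$ be a cell algebra with $H_*(P)\neq0$. Then there are no $h\in U[t^{\pm1}]$ and $z\in U$ with $Dh=1-tz$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:HP}]
Choose $P$ as in Proposition~\ref{prop:model}. If $1=Qh$ in $U$, then $Dh=1+tBh$, contradicting Theorem~\ref{thm:algebraic}. So the first map is injective.

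The kernel of $k[t]\to\HC^-_*(U)$ is a homogeneous ideal. If it is nonzero, then $t^m=D(\sum_{i\geq0}t^ih_i)$ for some $m\geq0$ and $h_i\in U$. Truncating the series gives
\[
\textstyle D\bigl(\sum_{i\leq m}t^{i-m}h_i\bigr)=1+tBh_m,
\]
which is again impossible. So the second map is injective, and the third is obtained from it by inverting $t$.
\end{proof}

\section{Discarding the odd variables}\label{sec:odd}
Our aim here is to transport a relation $Dh=1-tz$ to a simpler algebra, while keeping control of its size.

In this section and the next, $P$ is a finite cell algebra, and we only keep track of the parity of homological degrees. We give the generators of $P$ \emph{weight} one and let brackets, products and $B$ preserve weight. Then $\fh$ is concentrated in positive weights and is finite dimensional in each. A subscript ${\leq}\,w$ or ${<}\,w$ denotes the sum of the indicated weight components. We fix $c\geq1$ such that $Q$ maps the generators into $P_{\leq c+1}$. Then $Q$ and $J$ raise weight by at most $c$.

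\begin{construction}\label{cons:Uprime}
The subspace $\fg_\ev\oplus\fa_\odd$ is a Lie subalgebra of $\fh$, and $\fg_\odd\oplus\fa_\ev$ is a module over it. Let
\[
\fh'=(\fg_\ev\oplus\fa_\odd)\ltimes(\fg_\odd\oplus\fa_\ev)
\]
be the semidirect product with abelian second factor. In other words, $\fh'$ is the vector space $\fh$ with the brackets $[\fg_\odd,\fg_\odd]$ and $[\fg_\odd,\fa_\ev]$ set to zero. Let $U'$ be its enveloping algebra. As before, $\fa$ is an abelian ideal, $\fg$ is a subalgebra, $P\subset U'$, and $B$ is a derivation.

Let $O=\Sym(\fa_\ev)\subset P$ and let $p\mapsto\bar p$ be the algebra retraction $P\to O$ that kills $\fa_\odd$. It is $\fg_\ev$-equivariant. Hence the map $\alpha\colon\fg_\ev\to O$ given by $\alpha(Ba)=\overline{Qa}$ is a cocycle:
\begin{equation}\label{eq:cocycle}
\alpha([X,Y])=X\cdot\alpha(Y)-Y\cdot\alpha(X).
\end{equation}
Since $\fa$ and $\fg_\odd$ commute with $O$ in $U'$ and span an ideal of $\fh'$, there is a derivation $J'$ of $U'$ which equals $\alpha$ on $\fg_\ev$ and vanishes on $\fa\oplus\fg_\odd$. We set $Q'=[J',B]$ and $D'=Q'+tB$.
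\end{construction}

We have $Q'(\fa_\odd)\subset O$ and $Q'(\fa_\ev)=0$. So $Q'$ preserves $P$ and squares to zero there. The second paragraph of the proof of Lemma~\ref{lem:J} now applies to $U'$ and gives
\begin{equation}\label{eq:conjugationprime}
D'=e^{J'/t}\,(tB)\,e^{-J'/t}.
\end{equation}

\begin{definition}
Let $M$ be a vector space with a weight grading and let $\ell\geq1$ be an integer. An element of $M[t]$ is \emph{$\ell$-small} if it is a finite sum $\sum_{i\geq1}t^iz_i$ with $z_i\in M_{<\ell i}$.
\end{definition}

\begin{proposition}\label{prop:transport}
Suppose that $Dh=1-tz$ for some $h\in U[t^{\pm1}]$ and $z\in U$. Then there are $\ell\geq1$ and $g\in U'[t^{\pm1}]$ such that $D'g-1$ is $\ell$-small.
\end{proposition}

The proof needs two lemmas.

\subsection{Symbols}
Let $S=\Sym(\fh)=P\otimes\Sym(\fg)$. The symmetrization maps $\sigma\colon S\to U$ and $\sigma'\colon S\to U'$ are linear isomorphisms that preserve $1$ and the weight, and commute with $B$. We put
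\[
j=\sigma^{-1}J\sigma\qquad\text{and}\qquad j'=(\sigma')^{-1}J'\sigma'.
\]

Choose a basis $(a_i)$ of $\fa$ that is homogeneous for degree and weight, and put $e_i=Ba_i$. Let $\xi_i$ be a formal variable with the parity of $e_i$ and the opposite weight. We write $M[[\xi]]$ for the space of arbitrary formal sums of monomials in the $\xi_i$ with coefficients in $M$, and we extend operators on $M$ coefficientwise. Let $X=\sum_i\xi_ie_i$. This is an even element of weight zero, and the coefficients of $e^X\in S[[\xi]]$ form a basis of $\Sym(\fg)$. Hence every even $s\in P[[\xi]]$ determines a unique operator $\Op(s)$ on $S$ with
\[
\Op(s)(p\,e^X)=s\,p\,e^X\qquad\text{for all }p\in P.
\]
Explicitly, a term $p\xi^\nu$ of $s$ contributes $\pm p\,\partial^\nu$, where $\partial^\nu$ is the corresponding iterated partial derivative with respect to the $e_i$. The defining formula extends to $p\in P[[\xi]]$ and shows that $\Op(s_1)\Op(s_2)=\Op(s_1s_2)$. In particular, all these operators commute.

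We call the odd $a_i$ and the odd $\xi_i$ the \emph{odd variables}. Let $\fn\subset P[[\xi]]$ be the ideal of series in which every monomial contains an odd variable.

\begin{lemma}\label{lem:symbols}
There are even series $s,s'\in P[[\xi]]$, all of whose monomials have weight at most $c$, such that $j=\Op(s)$, $j'=\Op(s')$ and $s-s'\in\fn$.
\end{lemma}

\begin{proof}
Let $\psi(x)=(e^x-1)/x$. Let $\Phi$ be the algebra automorphism of $P[[\xi]]$ over $k[[\xi]]$ that sends $a\in\fa$ to $\psi(\ad X)a$. Take $Y=\sum_i\eta_ia_i$ for a second family of formal variables, with $\eta_i$ of the same parity as $a_i$. As $\fa$ is an abelian ideal, the exponentials formed in the enveloping algebra satisfy
\[
\sigma(e^Ye^X)=\exp(X+Y)=\exp(\psi(\ad X)Y)\exp(X).
\]
Comparing coefficients of monomials in the $\eta_i$, we find that
\[
\sigma(p\,e^X)=\Phi(p)\exp(X)
\]
for $p\in P$, and hence for $p\in P[[\xi]]$. Since $J$ is an even derivation,
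\[
J\exp(X)=\int_0^1\exp(uX)\,(JX)\exp((1-u)X)\,du=\bigl(\psi(\ad X)(JX)\bigr)\exp(X).
\]
Here $JX\in P[[\xi]]$, and $\ad X$ preserves $P[[\xi]]$. As $J$ vanishes on $P$, we conclude that $j=\Op(s)$ with
\[
s=\Phi^{-1}\bigl(\psi(\ad X)(JX)\bigr).
\]
The monomials of $JX$ have weight at most $c$, and $\ad X$ and $\Phi$ preserve weight. So the monomials of $s$ have weight at most $c$. The same argument for $\fh'$ and $J'$ gives $s'$.

For either Lie algebra structure, $\ad X$ and $\Phi^{\pm1}$ preserve $\fn$. The operators they induce on $P[[\xi]]/\fn$ depend only on the action of $\fg_\ev$ on $O$, which is the same in both cases. Since $JX\equiv J'X$ modulo $\fn$, we get $s\equiv s'$.
\end{proof}

\subsection{The sublinear estimate}
Let $N=j-j'=\Op(s-s')$. This operator raises weight by at most $c$. For $r\geq1$ we write $\delta_r=\dim\fa_{\leq r}$.

\begin{lemma}\label{lem:sublinear}
Let $r\geq c$. If $N^m$ is nonzero on $S_{\leq w}$, then $m\leq 2\delta_r+2w/r$.
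\end{lemma}

\begin{proof}
A set of distinct basis vectors of $\fa$, or of $\fg$, with total weight at most $v$ has at most $\delta_r+v/r$ elements. Indeed, at most $\delta_r$ of them have weight $\leq r$, and at most $v/r$ have larger weight.

The series $s-s'$ is even and lies in $\fn$, so each of its monomials contains at least two odd variables. Hence each monomial $p\xi^\nu$ of $(s-s')^m$ contains at least $2m$ odd variables, which are necessarily distinct, and has weight at most $cm$. By assumption, one such monomial acts nontrivially on $S_{\leq w}$. Then $e^\nu$ has weight at most $w$, and so $p$ has weight at most $w+cm$. Counting the odd variables in $\xi^\nu$ and in $p$ gives
\[
2m\leq\Bigl(\delta_r+\frac wr\Bigr)+\Bigl(\delta_r+\frac{w+cm}r\Bigr)\leq 2\delta_r+\frac{2w}r+m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transport}]
Applying $D$ to $Dh=1-tz$ shows that $Dz=0$. Since $D$ is a derivation, $h_n=h\sum_{i<n}t^iz^i$ satisfies
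\[
Dh_n=1-t^nz^n
\]
for all $n\geq1$. Choose $b\geq1$ with $z\in U_{\leq b}$, so that $z^n\in U_{\leq bn}$.

We now identify the vector spaces $U$ and $U'$ with $S$. By Lemma~\ref{lem:symbols}, the locally nilpotent operators $j$ and $j'$ commute. So
\[
\Theta:=e^{j'/t}e^{-j/t}=e^{-N/t}.
\]
We have $\Theta(1)=1$, and $D'\Theta=\Theta D$ by~\eqref{eq:conjugation} and~\eqref{eq:conjugationprime}. Therefore
\[
D'(\Theta h_n)=1-\sum_{m\geq0}\frac{(-1)^m}{m!}\,t^{n-m}N^m(z^n).
\]
Choose $r\geq\max(c,8b)$ and then $n>8\delta_r$. By Lemma~\ref{lem:sublinear}, only terms with $m\leq n/2$ occur. For these, the exponent $i=n-m$ is positive and satisfies $n\leq2i$ and $m\leq i$. So the coefficient of $t^i$ has weight at most $bn+cm\leq(2b+c)i$. We take $g=\Theta h_n$ and $\ell=2b+c+1$.
\end{proof}

\section{Reduction to positive characteristic}\label{sec:even}
We now show that the conclusion of Proposition~\ref{prop:transport} is impossible when $H_*(P)\neq0$. Let $W\subset U'$ be the enveloping algebra of $\fg_\ev\ltimes\fa_\ev$. It is generated by $O$ and $\fg_\ev$, and it inherits the weight grading. Let $I\subset W[t^{\pm1}]$ be the left ideal generated by the elements $tX+\alpha(X)$ with $X\in\fg_\ev$.

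\begin{lemma}\label{lem:projection}
If $D'g-1$ is $\ell$-small for some $g\in U'[t^{\pm1}]$, then $I$ contains an element $1+\varepsilon$ with $\varepsilon\in W[t]$ being $\ell$-small.
\end{lemma}

\begin{proof}
By the Poincar\'e--Birkhoff--Witt theorem, multiplication gives an isomorphism
\[
\Sym(\fg_\odd)\otimes W\otimes\Sym(\fa_\odd)\xrightarrow{\ \cong\ }U'.
\]
Let $\pi\colon U'\to W$ be the projection with kernel $\fg_\odd U'+U'\fa_\odd$. It preserves $1$ and the weight. So it suffices to show that $\pi D'$ takes values in $I$.

Give $\fg_\odd$ auxiliary degree $1$, give $\fa_\odd$ auxiliary degree $-1$, and give $W$ and $t$ auxiliary degree $0$. This is a grading of the algebra $U'[t^{\pm1}]$ for which $D'$ has degree $1$, and $\pi$ vanishes in nonzero degrees. Since $D'(\fg_\odd)=0$, the map $\pi D'$ also vanishes on $\fg_\odd U'$. It remains to consider products $ua$ with $u\in W$ and $a\in\fa_\odd$. For these,
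\[
\pi D'(ua)=\pi\bigl(D'(u)\,a+u\,D'(a)\bigr)=u\,(tBa+\alpha(Ba))\in I.\qedhere
\]
\end{proof}

The hypothesis on $H_*(P)$ enters only through the next lemma.

\begin{lemma}\label{lem:point}
If $H_*(P)\neq0$, then there are a field $L$ over $k$ and a $k$-algebra homomorphism $x\colon O\to L$ with $x\circ\alpha=0$.
\end{lemma}

\begin{proof}
Otherwise the image of $\alpha$ generates the unit ideal, so that $1=\sum o_i\overline{Qb_i}$ for some $o_i\in O$ and $b_i\in\fa_\odd$. Put $p=\sum o_ib_i$. Then $q=1-Qp$ is a cycle in the ideal generated by $\fa_\odd$, hence is nilpotent. Thus $1=Q(p\sum_{i\geq0}q^i)$, and $H_*(P)=0$.
\end{proof}

\begin{construction}\label{cons:Taylor}
Let $x$ be as in Lemma~\ref{lem:point}. Let $\widehat A$ be the space of $k$-linear maps from the enveloping algebra of $\fg_\ev$ to $L$, with the convolution product. It is the completion, with respect to weight, of a polynomial ring $L[y_1,y_2,\dots]$ whose variables are dual to a homogeneous basis of $\fg_\ev$. We give the variables the corresponding positive weights. The Lie algebra $\fg_\ev$ acts on $\widehat A$ by the derivations $(X\phi)(u)=\phi(uX)$, and an element $X$ of weight $w$ lowers weight by $w$. The Taylor expansion
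\[
T\colon O\to\widehat A,\qquad T(o)(u)=x(u\cdot o),
\]
is a $\fg_\ev$-equivariant algebra homomorphism.

By~\eqref{eq:cocycle}, the action on $O$ extends to $O\oplus k\{e\}$ with $X\cdot e=\alpha(X)$. Set $x(e)=0$ and define $f\in\widehat A$ by $f(u)=x(u\cdot e)$. Then
\begin{equation}\label{eq:potential}
Xf=T(\alpha(X))\qquad\text{for }X\in\fg_\ev.
\end{equation}
Since $f(1)=0$ and $f(X)=x(\alpha(X))=0$, the series $f$ has no constant or linear terms in the $y_i$.
\end{construction}

\begin{proposition}\label{prop:even}
If $H_*(P)\neq0$ and $\varepsilon\in W[t]$ is $\ell$-small, then $1+\varepsilon\notin I$.
\end{proposition}

\begin{proof}
Suppose that $1+\varepsilon=\sum_\mu u_\mu(tX_\mu+\alpha(X_\mu))$ is a finite sum, where $u_\mu\in W[t^{\pm1}]$ and the $X_\mu\in\fg_\ev$ are nonzero and homogeneous of weights $w_\mu$.

We first clear denominators. Let $\widetilde W\subset W[\rho]$ be the Rees algebra, spanned by the $\rho^wu$ with $u\in W_{\leq w}$. Substitute $t=\rho^\ell$. Then $\varepsilon$ becomes an element of $\rho\widetilde W$, because it is $\ell$-small. Choose $r\geq1$ such that all $\rho^ru_\mu$, $\rho^rX_\mu$ and $\rho^r\alpha(X_\mu)$ lie in $\widetilde W$, and put $m=2r$. We obtain
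\begin{equation}\label{eq:Rees}
\rho^m\equiv\sum_\mu(\rho^ru_\mu)\bigl(\rho^{r+\ell}X_\mu+\rho^r\alpha(X_\mu)\bigr)\pmod{\rho^{m+1}\widetilde W}.
\end{equation}

Next we pass to finitely many variables. Let $A=L[y_1,\dots,y_n]$ be generated by the variables of weight at most $m$. It is stable under $\fg_\ev$. Let $\mathcal D$ be its Weyl algebra of differential operators. For $\phi\in\widehat A$ with weight components $\phi_d$, set
\[
\textstyle\phi^\rho=\sum_{d\leq m}\rho^d\phi_d\in A[\rho].
\]
Modulo $\rho^{m+1}$, the map $\phi\mapsto\phi^\rho$ is multiplicative and satisfies $X(\phi^\rho)\equiv\rho^w(X\phi)^\rho$ for $X$ of weight $w$. Now $\widetilde W$ is isomorphic to $W[\rho]$, by rescaling each weight component. So there is a $k[\rho]$-algebra homomorphism
\[
\Psi\colon\widetilde W\to\mathcal D[\rho]/(\rho^{m+1}),\qquad\Psi(\rho^wX)=X,\qquad\Psi(\rho^vo)=\rho^vT(o)^\rho,
\]
where $X\in\fg_\ev$ has weight $w$ and $o\in O_{\leq v}$. Indeed, the relation $[\rho^wX,\rho^vo]=\rho^{w+v}X\cdot o$ is respected by the preceding congruence and the equivariance of $T$.

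Put $F=f^\rho$ and
\[
\nabla_i=\rho^\ell\partial_i+\partial_i(F)\in\mathcal D[\rho]\qquad(1\leq i\leq n).
\]
By~\eqref{eq:potential}, $\Psi$ sends the second factor in the $\mu$-th summand of~\eqref{eq:Rees} to $\rho^{r-w_\mu}(\rho^\ell X_\mu+X_\mu(F))$. As $X_\mu$ acts on $A$ by an $A$-linear combination of the $\partial_i$, this lies in the left ideal generated by the $\nabla_i$. Hence there are $v_0,\dots,v_n\in\mathcal D[\rho]$ with
\begin{equation}\label{eq:Weyl}
\rho^m=\rho^{m+1}v_0+\sum_{i=1}^nv_i\nabla_i.
\end{equation}

The finitely many coefficients of $F$ and the $v_i$ generate a subring of $L$ of finite type over $\bZ$. Let $\kappa$ be a finite residue field of this ring, of characteristic $p$. The reduction of~\eqref{eq:Weyl} is an identity of operators on the free $\kappa[\rho]$-module
\[
M=\kappa[\rho][y_1,\dots,y_n]/(y_1^p,\dots,y_n^p).
\]
The $\nabla_i$ commute with each other, and Jacobson's formula gives
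\[
\nabla_i^p=\rho^{\ell p}\partial_i^p+(\partial_iF)^p+\rho^{\ell(p-1)}\partial_i^p(F).
\]
This is zero on $M$, because $\partial_i^p=0$ and $\partial_iF\in(y_1,\dots,y_n)$. Being commuting and nilpotent, the $\nabla_i$ annihilate a common nonzero element $\omega\in M$. After dividing by a power of $\rho$, we may assume that $\omega\notin\rho M$. But~\eqref{eq:Weyl} gives $\rho^m\omega=\rho^{m+1}v_0\omega$, so that $\omega\in\rho M$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebraic}]
A relation $Dh=1-tz$ would already hold in $U(P_0)[t^{\pm1}]$ for a finite cell subalgebra $P_0\subset P$. The unit is not a boundary in $P$, so $H_*(P_0)\neq0$. Applied to $P_0$, Proposition~\ref{prop:transport} and Lemma~\ref{lem:projection} then contradict Proposition~\ref{prop:even}.
\end{proof}

\section{Applications to \texorpdfstring{$K$}{K}-theory and thick subcategories}\label{sec:applications}
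We now deduce the remaining results of the introduction from Theorem~\ref{thm:HP}.

\begin{proof}[Proof of Theorem~\ref{thm:K}]
For (i), base change and the Dennis trace give a homomorphism $K_0(R)\to\HH_0((R\otimes\bQ)/\bQ)$ that sends $[R]$ to $1$. This is a nonzero element of a rational vector space.

For (ii), Blanc~\cite{Bla16} constructs a Chern character $K^{\mathrm{top}}\to\HP(-/\bC)$ that is natural for $\bC$-linear dg categories. For $\bC$ itself, it is the usual injection $\pi_*KU\to\bC[t^{\pm1}]$. By naturality and Theorem~\ref{thm:HP}, the composite $\pi_*KU\to K^{\mathrm{top}}_*(R)\to\HP_*(R/\bC)$ is injective.
\end{proof}

We recall the standard construction of finite localizations of $\bE_2$-rings.

\begin{lemma}\label{lem:localization}
Let $R$ be an $\bE_2$-ring and let $X$ be a perfect $R$-module. There is an $\bE_2$-map $R\to R'$ such that the base change of $X$ to $R'$ is zero, and such that $R'=0$ only if $X$ generates $\Perf(R)$ as a thick subcategory.
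\end{lemma}

\begin{proof}
The $\infty$-category of $R$-modules is monoidal and generated by its unit. Hence the localizing subcategory $\mathcal L$ generated by $X$ is a two-sided ideal, and the quotient by $\mathcal L$ is monoidal~\cite[Prop.~2.2.1.9]{Lur17}. Since $X$ is compact, the unit of the quotient is a compact generator. So the quotient is the module category of the $\bE_2$-ring $R'$ of endomorphisms of its unit~\cite[Prop.~7.1.2.6]{Lur17}. If $R'=0$, then $R\in\mathcal L$. Compact objects of $\mathcal L$ lie in the thick subcategory generated by $X$~\cite{Nee92}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generation}]
With $R'$ as in Lemma~\ref{lem:localization}, we have $\lambda[R']=0$ in $K_0(R')\otimes\bQ$. Since $R'$ is rational, Theorem~\ref{thm:K}(i) gives $R'=0$.
\end{proof}

\begin{corollary}\label{cor:nilpotence}
Let $R$ be a rational $\bE_2$-ring. If the image of a homogeneous class $a\in\pi_*(R)$ in $\THH_*(R)$ is nilpotent, then $a$ is nilpotent.
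\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:localization} to the cofiber $R/a$. The image of $a$ in the ring $\THH_*(R')=\HH_*(R'/\bQ)$ is both invertible and nilpotent. So $R'=0$ by Theorem~\ref{thm:HP}. Hence $R$ lies in the thick subcategory generated by $R/a$, and $a$ acts nilpotently on each object of that subcategory.
\end{proof}

The last application holds without any assumption on the characteristic.

\begin{corollary}\label{cor:uniform}
Let $d_1,\dots,d_r$ be integers with $\sum(-1)^{d_i}\neq0$. There is an integer $n\geq1$ with the following property: if the zero module over an $\bE_2$-ring $R$ has cells in dimensions $d_1,\dots,d_r$, then $n=0$ in $\pi_0(R)$. In particular, for $p\nmid n$ this cannot happen over a nonzero $p$-local $\bE_2$-ring.
\end{corollary}

\begin{proof}
Otherwise there is, for each $n$, such an $\bE_2$-ring $R_n$ with $n\neq0$ in $\pi_0(R_n)$. The $\bE_2$-ring $R=\prod_nR_n$ is rationally nonzero. The product of the given filtrations shows that the zero $R$-module has cells in dimensions $d_1,\dots,d_r$. This contradicts Theorem~\ref{thm:K}(i).
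\end{proof}

Some primes have to be excluded. Over the Tate construction $\bF_p^{tC_p}$, a composition series of the regular representation exhibits the zero module with $p$ cells in dimension $0$.

\appendix

\section{Comparison with Hochschild homology}\label{app:comparison}
This appendix contains the proof of Proposition~\ref{prop:model}. The formality of little discs on a cylinder and the description of their homology are treated in~\cite{DTT08}, see also~\cite[\S7.3]{Tsy12}. We spell out the argument so as to include the arity zero part and the circle action.

By a \emph{triple} in a symmetric monoidal category we mean an operad, a monoid, and a right module over the operad with a commuting left action of the monoid. Lax symmetric monoidal functors preserve triples.

\subsection{Configurations on the cylinder}
Let $\FM$ be the Fulton--MacPherson model of the $\bE_2$-operad, with $\FM(0)$ a point. The circle group $\bT$ acts on it by rotation. Let $C(n)=\FM(\{0,1,\dots,n\})$, and let $\theta_i\colon C(n)\to\bT$ be the direction from the point $0$ to the point $i$. The formula
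\[
x\circ_i^Cy=x\circ_i(\theta_i(x)\cdot y)\qquad(1\leq i\leq n)
\]
makes $C$ a right $\FM$-module, and rotation gives a triple $(\FM,\bT,C)$.

Consider $\bC^\times\cong S^1\times\bR$ with its invariant framing. Its Fulton--MacPherson module~\cite{Sal01} maps to $C$ by adding the origin as the point $0$, and this map is a $\bT$-equivariant weak equivalence of right modules. Factorization homology is the derived composition product with this module~\cite{Sal01,Hor17}. For $S^1\times\bR$ it is Hochschild homology, with the circle acting by rotation~\cite[Thm.~5.5.3.11]{Lur17}, \cite{AF15}. Thus
\begin{equation}\label{eq:factorization}
\HH(R/k)\simeq C_*(C;k)\circ^{\mathbb L}_{C_*(\FM;k)}R
\end{equation}
as modules over $C_*(\bT;k)$, and the unit comes from $C(0)$.

\begin{lemma}\label{lem:formality}
The triple of singular chains on $(\FM,\bT,C)$ is connected to its homology by a zigzag of quasi-isomorphisms of triples.
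\end{lemma}

\begin{proof}
All spaces involved are connected and aspherical. So we may replace them by full subgroupoids of their fundamental groupoids. We use the operad $\PaB$ of parenthesized braids, the one-object groupoid $\bZ$, and the groupoids $\PaC(n)\subset\PaB(\{0,\dots,n\})$ spanned by the words that begin with $0$. Let $\tau$ denote the full twist, and let $\lambda_i(\beta)$ be the winding number of the $i$-th strand of $\beta$ around the $0$-th. The generator of $\bZ$ acts by $\tau$, and
\[
\beta\circ_i^C\gamma=\beta\circ_i(\tau^{\lambda_i(\beta)}\gamma).
\]

Let $\ft$ be the operad of Drinfeld--Kohno Lie algebras, with generators $t_{ij}$ of length one. The central elements $\zeta=\sum_{i<j}t_{ij}$ satisfy $\zeta\circ_i\zeta=\zeta$. Let $\fc(n)=\ft(\{0,\dots,n\})$, and let $\lambda_i\colon\fc(n)\to k$ be the coefficient of $t_{0i}$. We obtain a triple $(\ft,k,\fc)$ in Lie algebras, with respect to direct sum, by setting
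\[
x\circ_i^Cy=x\circ_i(y+\lambda_i(x)\zeta)
\]
and letting the abelian Lie algebra $k$ act by adding multiples of $\zeta$.

A rational Drinfeld associator gives a map of operads $\varphi\colon\PaB\to\exp(\widehat\ft)$, compatible with the deletion of strands~\cite[Ch.~10]{Fre17}. It sends the braiding to $\exp(t_{12}/2)$ and the associativity morphism to an element without linear term. Hence the coefficient of $t_{ij}$ in $\log\varphi(\beta)$ is the number of turns that the strands $i$ and $j$ make around each other. In particular, $\lambda_i(\log\varphi(\beta))=\lambda_i(\beta)$. Moreover $\varphi(\tau)=\exp(\zeta)$. This holds in arity two, and it follows in general because $\tau\circ_i\tau=\tau$ and every word is an iterated composite of words of length two. So $\varphi$ defines a map of triples
\[
(\PaB,\bZ,\PaC)\to(\exp\widehat\ft,\,k,\,\exp\widehat\fc).
\]

Now Tamarkin's argument~\cite{Tam03} applies. Let $G$ be one of the groupoids on the left, and let $\mathfrak l$ be the corresponding Lie algebra. Let $\mathrm{Bar}(\mathfrak l)$ be the normalized bar complex of the enveloping algebra of $\mathfrak l$, and let $\widehat{\mathrm{Bar}}(\mathfrak l)$ be its completion for the length grading. Then
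\[
C_*(G;k)\longrightarrow\widehat{\mathrm{Bar}}(\mathfrak l)\longleftarrow\mathrm{Bar}(\mathfrak l)
\]
are quasi-isomorphisms, and $H_d(\mathrm{Bar}(\mathfrak l))$ is concentrated in length $d$~\cite{Koh85,Tam03}. Chains of degree $d$ have length at least $d$. So the cycles whose degree equals their length form a subcomplex mapping isomorphically to the homology. All these maps are natural and compatible with shuffle products, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:homology}
For a cell algebra $P$, the mixed complex $M=H_*(C;k)\circ_{\Ger}P$ is isomorphic to $U(P)$, compatibly with the units.
\end{lemma}

\begin{proof}
Stacking cylinders makes $M$ a dg algebra, on which the fundamental class of $\bT$ acts by a derivation $B$. A disc in the cylinder gives a map of dg algebras $P\to M$. Consider the two loops in which one point circles the cylinder, on either side of a second point. In homology they differ by a small loop of the first point around the second. With the appropriate orientation of $\FM(2)$, this says that $[Bp,q]=\{p,q\}$ in $M$. Applying $B$ gives the remaining relation of Construction~\ref{cons:U}. So we get an algebra map $U(P)\to M$ commuting with $B$. It commutes with the differentials, as they are derivations that agree on $P$ and anticommute with $B$.

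To prove that it is bijective, we may forget the differentials. Both sides are then Schur functors of the space of generators. In arity $n$ both have dimension $(n+1)!$. For $M$ this is the total Betti number of $C(n)$. For $U(P)$ it follows from the Poincar\'e--Birkhoff--Witt theorem, which gives the exponential generating function $\exp(-2\log(1-x))=(1-x)^{-2}$. So it is enough to prove injectivity.

Splitting a configuration into two complementary subconfigurations in all possible ways makes $M$ a bialgebra, with $B$ a coderivation. A Lie word in $n$ letters comes from $H_{n-1}(\FM(n))$. It is primitive, since $\FM(n')\times\FM(n-n')$ has no homology in degree $n-1$ for $0<n'<n$. Thus $U(P)\to M$ is a map of bialgebras, and it suffices to check injectivity on the space $\fh$ of primitives.

In arity $n$, the summands $\fa$ and $\fg$ map to $H_{n-1}(C(n))$ and $H_n(C(n))$, respectively. The map is injective on $\fa$, because forgetting the point $0$ retracts $C(n)$ onto $\FM(n)$. Furthermore, $C(n)\cong\bT\times\theta_1^{-1}(1)$ equivariantly, with $\FM(n)\subset\theta_1^{-1}(1)$. So $Ba$ maps to the cross product $[\bT]\times a$, and the map is injective on $\fg$ as well.
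\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
In characteristic zero, quasi-isomorphisms of operads induce equivalences between the homotopy theories of their algebras. Derived composition products are invariant under these equivalences and under quasi-isomorphisms of right modules~\cite{Fre09}. By Lemma~\ref{lem:formality}, $R$ therefore corresponds to a dg Gerstenhaber algebra $P$ with the same homology, which we may take to be a cell algebra. The right-hand side of~\eqref{eq:factorization} becomes $H_*(C;k)\circ_{\Ger}P$, compatibly with the monoid actions and the arity zero parts. Lemma~\ref{lem:homology} identifies this with $U(P)$.
\end{proof}

\end{document}
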